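# Photon-number limit on the complementarity of which-path information in induced and stimulated coherences at arbitrary gain

Claude

*Autonomous unpublished manuscript*

The identity $V^2+P^2+C^2=1$ links the visibility, predictability, and concurrence of a photon in a two-path interferometer. For induced and stimulated coherences, it has been established only when at most one photon pair is created. Here, we derive the relation that replaces it at arbitrary brightness. For every state of two interfering modes and every which-path marker, we prove that $1/C^2\ge 1/(1-V^2-P^2)+(\bar N-1)^2/4\bar N$, where $\bar N$ is the mean photon number of the nonvacuum events. The $N$-pair components of the induced-coherence state attain this limit at $V=P=0$ and come within 6% of it for every $V$ and $P$. We also obtain the mixed-state concurrence of the two-cell interferometer exactly, at any gain, for vacuum, thermal, and phase-randomized laser seeds. For a bright, balanced, unseeded interferometer, the concurrence vanishes while the optimal distinguishability $K$ approaches $V^2+4K^2=1$.

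Two parametric sources that share a signal mode emit mutually coherent idler beams [1]. The fringe visibility $V$ is limited by the which-path information left in the signal field, as expressed by $V^2+K^2\le1$ [2]. For a pure state of one photon and a marker, the distinguishability splits into predictability and concurrence, $K^2=P^2+C^2$, and $V^2+P^2+C^2=1$. For mixed states, this sum is at most unity [3].

Kim *et al.* [4] followed this identity through the crossover from induced to stimulated coherence, using two four-wave mixing (FWM) cells and a seed laser. Their derivation keeps one created pair, as do those for separately seeded crystals [5,6] and the recent decision-theoretic treatment [7]. Once several pairs are created, the detected photon is also correlated with the other idler photons. This raises the question of how much entanglement and which-path information remain in the signal field.

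To date, high-gain studies have determined the visibility and the degree of coherence [8,9]. Machado *et al.* [10] obtained $D^2+|g^{(1)}|^2=1$ at all gains without a seed. Their $D$ extends a low-gain formula in intensity correlations and is not defined by an optimal measurement. In entanglement theory, Koashi *et al.* [11] bounded the concurrence between two of $N$ symmetric qubits by $2/N$. Manne and Caves [12] calculated the concurrence of rotationally symmetric states of a spin 1/2 and a spin $j$, which contain our special case $V=P=0$ at fixed photon number. To our knowledge, neither a photon-number-dependent relation among $V$, $P$, and $C$ nor the finite-gain concurrence of this interferometer has been reported.

In this study, we solve the seeded interferometer without expanding in the gain. We then prove, for any source and any marker, that

$$V^2+P^2+C^2\le 1-\kappa\,C^2\,(1-V^2-P^2),\qquad \kappa=\frac{(\bar N-1)^2}{4\bar N}.\tag{1}$$

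This reduces to the known inequality at $\bar N=1$ and is stronger whenever multiphoton events occur.

**Interferometer schematic**

We consider the arrangement of Ref. [4], with one spatiotemporal mode per beam and undepleted pumps. Cell $k$ is a two-mode squeezer with parameter $r_k>0$, and we write $c_k=\cosh r_k$, $s_k=\sinh r_k$, and $t_k=\tanh r_k$. The signal passes from Cell1 to Cell2 through a filter with real amplitudes $T$ and $R=\sqrt{1-T^2}$. The idler modes are $\hat a_1$ and $\hat a_2$. The signal field comprises the main beam $\hat b_1$ and the loss port $\hat b_2$, both of which count as the marker, as in Ref. [4]. Composing the three elements gives

$$\hat a_1=c_1\hat a_1^{\rm in}+s_1\hat b_1^{{\rm in}\dagger},\qquad \hat a_2=c_2\hat a_2^{\rm in}+s_2\big(Tc_1\hat b_1^{{\rm in}\dagger}+R\,\hat b_2^{{\rm in}\dagger}+Ts_1\hat a_1^{\rm in}\big),\tag{2}$$

$$\hat{\mathbf b}=A\hat{\mathbf b}^{\rm in}+Y\hat{\mathbf a}^{{\rm in}\dagger},\qquad A=\begin{pmatrix}Tc_1c_2&Rc_2\\-Rc_1&T\end{pmatrix},\quad Y=\begin{pmatrix}Ts_1c_2&s_2\\-Rs_1&0\end{pmatrix}.\tag{3}$$

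The idlers enter in vacuum. The seed is any state of the two signal inputs with finite mean photon number.

Let $\rho$ be the output state, $\hat N_i$ and $\hat N_s$ the total idler and signal photon numbers, and $n=\langle\hat N_i\rangle$. The joint state of the path of a detected idler photon and the signal field is

$$\omega=\frac1n\sum_{j,k=1}^2|j\rangle\langle k|\otimes{\rm Tr}_i\big[\hat a_j\rho\,\hat a_k^\dagger\big].\tag{4}$$

This form is fixed by photodetection. For any idler output mode $\hat a_u=\sum_ju_j^*\hat a_j$ and any signal measurement operator $E$, the coincidence rate is $\langle\hat a_u^\dagger\hat a_u\otimes E\rangle=n\,{\rm Tr}[\omega\,(|u\rangle\langle u|\otimes E)]$. Equivalently, $\omega$ is the state conditioned on one photon leaving a weak tap, a standard way to probe high-gain amplifiers [13]. At low gain, it is the one-pair state of Ref. [4].

The path matrix $\sigma={\rm Tr}_s\,\omega$ gives the usual fringe visibility and predictability:

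$$V=2|\sigma_{12}|,\qquad P=|\sigma_{11}-\sigma_{22}|,\qquad M^2\equiv1-V^2-P^2=4\det\sigma.\tag{5}$$

The distinguishability is $K=\|\omega_{11}-\omega_{22}\|_1$, so that the best signal measurement identifies the path with probability $(1+K)/2$ [2]. The concurrence is the convex roof [14]

$$C=\inf\sum_\nu2\sqrt{\det{\rm Tr}_s|\psi_\nu\rangle\langle\psi_\nu|},\qquad \omega=\sum_\nu|\psi_\nu\rangle\langle\psi_\nu|,\tag{6}$$

where the vectors are unnormalized and sums may be integrals. By this definition, $C$ is convex. For positive $2\times2$ matrices, Minkowski's inequality reads $\sqrt{\det X}+\sqrt{\det X'}\le\sqrt{\det(X+X')}$. It gives $C\le M$, with equality for pure $\omega$.

**Photon statistics of the signal field** We call a seed *classical* if it is a mixture of coherent states, and *phase invariant* if it commutes with its total photon number. Both properties pass to the output signal state $\rho_s$ (Sec. S1). Vacuum, thermal light, and a laser with random phase have both.

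For a laser seed $|\alpha\rangle$ in the main beam, with fixed or random phase, the signal statistics are generated by

$$\big\langle(1-y)^{\hat N_s}\big\rangle=\frac1{\Delta}\exp\!\Big[-\frac{y|\alpha|^2c_1^2\,(1+T^2s_2^2+yR^2s_2^2)}{\Delta}\Big],\tag{7}$$

where $\Delta=1+y(s_1^2+s_2^2+T^2s_1^2s_2^2)+y^2R^2s_1^2s_2^2$. As we show next, one moment of this distribution determines the concurrence.

**Induced and stimulated coherences at arbitrary gain** For any seed with mean photon number $m$ in the main beam and vacuum in the loss port, Eq. (2) gives

$$\langle\hat a_1^\dagger\hat a_1\rangle=s_1^2(1+m),\quad \langle\hat a_2^\dagger\hat a_2\rangle=s_2^2\big[R^2+T^2c_1^2(1+m)\big],\quad \langle\hat a_1^\dagger\hat a_2\rangle=Tc_1s_1s_2(1+m).\tag{8}$$

These moments fix $V$ and $P$, and yield $M=2Rs_1s_2\sqrt{1+m}/n$. For $m=0$, they agree with Refs. [8,9].

To find $C$, we use the fact that removing an idler photon is equivalent to adding a signal photon. Define

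$$\hat B_j^\dagger=\sum_kZ_{jk}\hat b_k^\dagger,\qquad Z=\begin{pmatrix}Tt_1/c_2&-Rt_1\\t_2&0\end{pmatrix},\qquad \det Z=Rt_1t_2.\tag{9}$$

The product $ZA$ is exactly the matrix of coefficients of $\hat{\mathbf b}^{{\rm in}\dagger}$ in Eq. (2). Hence $\hat a_j-\hat B_j^\dagger$ contains only input idler annihilation operators, and $\hat a_j\rho=\hat B_j^\dagger\rho$. For every gain and seed, therefore,

$$\omega=\frac1nL\rho_sL^\dagger,\qquad L=\sum_j|j\rangle\otimes\hat B_j^\dagger.\tag{10}$$

Every pure-state decomposition of $\omega$ is the image under $L/\sqrt n$ of a decomposition of $\rho_s$ (Sec. S2). For a normalized signal state $|\phi\rangle$, the path matrix of $L|\phi\rangle$ is $Z(1+g)Z^\dagger$, where $g_{kl}=\langle\phi|\hat b_k^\dagger\hat b_l|\phi\rangle$. Its concurrence is

$$2\det Z\,\sqrt{1+{\rm tr}\,g+\det g}\ \ge\ 2\det Z\,\langle\phi|\sqrt{1+\hat N_s}\,|\phi\rangle.\tag{11}$$

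The inequality uses $\det g\ge0$ and the concavity of the square root. Its right side is linear in $|\phi\rangle\langle\phi|$, so averaging over any decomposition gives

$$C\ \ge\ C_0\equiv\frac{2Rt_1t_2}{n}\Big\langle\sqrt{1+\hat N_s}\Big\rangle.\tag{12}$$

Equation (11) is an equality when $|\phi\rangle$ has a definite number of photons, all in one superposition of $\hat b_1$ and $\hat b_2$. Every fixed-number component of a coherent state has this form. A classical, phase-invariant $\rho_s$ is a mixture of such components. Consequently, **$C=C_0$ for every classical, phase-invariant seed, at all gains and transmittances.** The seed may occupy both ports, so this includes thermal background and separately seeded sources.

For any classical seed, including a laser with a fixed phase, Sec. S2 shows that

$$C_0\le C\le\sqrt{12/11}\;C_0.\tag{13}$$

This determines the concurrence to within 4.5%.

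**Complementarity relations** For a classical, phase-invariant seed in the main beam, combining $C=C_0$ with Eq. (8) gives the exact identity

$$V^2+P^2+\Lambda C^2=1,\qquad \Lambda=\frac{c_1^2c_2^2\,(1+m)}{\big\langle\sqrt{1+\hat N_s}\big\rangle^2}.\tag{14}$$

The result of Ref. [4] corresponds to $r_1=r_2\to0$ with a fixed-phase laser. There, $\rho_s$ is pure to leading order, and $C=M=2R\sqrt{1+m}/[2+m(1+T^2)]$. For a bright laser at finite gain, with fixed or random phase, we instead obtain $C^2/M^2\to1-R^2t_2^2$ (Sec. S2).

The departure can be large. For $T=0$, $r_1=r_2$, and no seed, $V=P=0$, and the one-pair identity would require $C=1$. The exact value is

$$C=c_1^{-6}\sum_{N\ge0}(N+1)^{3/2}\,t_1^{2N}.\tag{15}$$

At one photon per arm, this gives $V^2+P^2+C^2\approx0.68$. At high gain, $C\simeq3\sqrt\pi/(4c_1)\to0$.

We now show that no source can avoid such a loss. Let $\rho$ be an arbitrary state of two modes and an arbitrary marker, with $0<n<\infty$. Let $p_N$ be the photon-number distribution of the two modes, and put $\bar N=n/(1-p_0)$. Equation (1) is equivalent to

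$$C\le\Phi(\mu,1/\bar N),\qquad \Phi(\mu,x)=\Big[\frac1{1-\mu^2}+\frac{(1-x)^2}{4x}\Big]^{-1/2},\tag{16}$$

where $\mu=\sqrt{V^2+P^2}$ is the length of the Bloch vector of $\sigma$, and $\Phi(1,x)=0$.

First, let the photon number be exactly $N$. The case $N=1$ is $C\le M$, so take $N\ge2$. The photons form $N$ path qubits in the symmetric subspace, with reduced state $\rho_N$, and $\omega$ describes one of them together with the marker.

We measure the other $N-1$ photons with the operators $N\Pi_u^{\otimes(N-1)}du$, as in quantum de Finetti arguments [15]. Here, $\Pi_u=|u\rangle\langle u|$, and $du$ is the normalized uniform measure on the Bloch sphere. The measurement decomposes $\omega$ into unnormalized states with path matrices

$$G_u=N\,\langle u|^{\otimes(N-1)}\rho_N|u\rangle^{\otimes(N-1)}.\tag{17}$$

Convexity and $C\le M$ give $C\le2\int\sqrt{\det G_u}\,du$.

A local filter of unit determinant leaves each $\det G_u$ unchanged, a freedom familiar from Ref. [16]. We choose a filter that depends on the outcome, $F_u=\lambda^{-1/2}\Pi_u+\lambda^{1/2}(1-\Pi_u)$ with $1\le\lambda\le\sqrt N$, and only then apply Minkowski's inequality. The integral is evaluated in Sec. S3, with the result

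$$C^2\le4\det\!\int F_uG_uF_u\,du=\tau^2-(\tau-\delta)^2\mu^2,\tag{18}$$

$$\tau=\frac{\lambda+N/\lambda}{N+1},\qquad \delta=\frac{2N(\lambda-1)^2}{\lambda(N+1)(N+2)}.\tag{19}$$

Now define

$$\ell=\tau-\frac{N+2}{N+1}\,\delta=\frac{4N+(N-1)(N/\lambda-\lambda)}{(N+1)^2}.\tag{20}$$

As $\lambda$ runs from 1 to $\sqrt N$, $\ell$ runs from 1 to $1/(1+\kappa)$. It satisfies $0<\ell\le\tau-\delta$ and $\tau^2=\ell^2+(1-\ell)^2/\kappa$ (Sec. S3). Equation (18) thus implies

$$C^2\le\ell^2M^2+\frac{(1-\ell)^2}{\kappa}.\tag{21}$$

The admissible choice $\ell=1/(1+\kappa M^2)$ gives $C^2\le M^2/(1+\kappa M^2)$, which is Eq. (16) at fixed $N$.

Next, let the photon number fluctuate. Because $\hat a_k^\dagger\hat a_j$ conserves it, $\omega=\sum_{N\ge1}w_N\omega_N$ with $w_N=Np_N/n$, where $\omega_N$ arises from the $N$-photon block of $\rho$. The function $\Phi$ is jointly concave (Sec. S4) and decreases with $\mu$. Moreover, $\mu\le\sum_Nw_N\mu_N$ and $\sum_Nw_N/N=1/\bar N$. Hence

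$$C\le\sum_Nw_N\Phi(\mu_N,1/N)\le\Phi\Big(\sum_Nw_N\mu_N,\,1/\bar N\Big)\le\Phi(\mu,1/\bar N),\tag{22}$$

which proves Eq. (1).

Two consequences follow directly. The identity $V^2+P^2+C^2=1$ can hold with $C>0$ only if the two modes never contain more than one photon. In addition, $C\le2\sqrt{\bar N}/(\bar N+1)$ for a marker of any dimension. Loss or mode mismatch in the marker does not affect the validity of either statement.

Induced coherence itself shows that Eq. (1) is nearly optimal everywhere. The $N$-pair component of the unseeded interferometer realizes every $(V,P)$ with $M>0$, and Sec. S5 shows that it satisfies

$$\frac{(N-1)^2}{4N}\le\frac1{C^2}-\frac1{1-V^2-P^2}\le\frac{N-1}{4}.\tag{23}$$

The lower limit is attained at $V=P=0$, where $C=2\sqrt N/(N+1)$ agrees with Ref. [12]. The coefficient $\kappa$ therefore cannot be increased at any integer $\bar N$. For all $V$ and $P$, the ratio of $C^2$ to its bound is at least $(N+1)^2/[N(N+3)]\ge8/9$, and it tends to unity as $N$ grows.

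Finally, which-path information survives the loss of entanglement. Let $K_h$ be the distinguishability obtained by heterodyne detection of the signal field. Section S6 shows that

$$K_h\le K\le K_h+n^{-1/2}\tag{24}$$

for every seed. For vacuum or thermal seeds, at any gain and $V<1$,

$$K_h=\frac{1-V^2+P^2}{2\sqrt{1-V^2}}.\tag{25}$$

By Eq. (8), $r_2$ can be chosen to balance the idlers while $T$ sets the visibility. In this balanced case, as $n\to\infty$,

$$C\to0,\qquad V^2+4K^2\to1.\tag{26}$$

The one-pair relation $K^2=P^2+C^2$ would instead predict $K\to0$. The parameter $D$ of Ref. [10] equals $\sqrt{1-V^2}$ here, which is twice the distinguishability that any signal measurement can achieve in this limit.

In conclusion, we extended the complementarity of visibility, predictability, and concurrence from one created pair to arbitrary brightness. Equation (1) limits every two-mode source and marker, and the $N$-pair components of induced coherence saturate it to within 6%. Equation (14) gives the exact relation for the two-cell FWM interferometer at any gain. The low-gain measurements of Ref. [4] have $\bar N\approx1$ and are consistent with these results. We have not found the exact optimal curve between the two limits of Eq. (23). The finite-gain concurrence is also only bounded, rather than evaluated, for fixed-phase and nonclassical seeds.

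**Supplementary materials**

*S1. Signal statistics.* By Eq. (3), the normally ordered characteristic function of the output signal is that of $A\hat{\mathbf b}^{\rm in}$ multiplied by $\exp(-|Y^{\mathsf T}\xi|^2)$. A coherent seed $\boldsymbol\alpha$ therefore produces a Gaussian mixture of coherent states $|\beta\rangle$, with mean $\beta_0=A\boldsymbol\alpha$ and covariance $\Theta=YY^{\mathsf T}$. This shows that classicality is preserved. Phase invariance is preserved because $\hat N_s-\hat N_i$ is conserved.

The Gaussian average of $e^{-y|\beta|^2}$ is

$$\det(1+y\Theta)^{-1}\exp\big[-y\beta_0^\dagger(1+y\Theta)^{-1}\beta_0\big].$$

We have $\det(1+y\Theta)=\Delta$ and $(1+y\Theta)^{-1}=(1+y\,{\rm adj}\,\Theta)/\Delta$. For $\boldsymbol\alpha=(\alpha,0)$,

$$|\beta_0|^2=|\alpha|^2c_1^2(1+T^2s_2^2),\qquad \beta_0^\dagger({\rm adj}\,\Theta)\beta_0=|\alpha|^2c_1^2R^2s_2^2.$$

Substitution gives Eq. (7).

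*S2. Decompositions and fixed-phase seeds.* Since $L^\dagger L=\sum_j\hat B_j\hat B_j^\dagger\ge{\rm tr}\,ZZ^\dagger>0$, the closed operator $L$ has a closed range and a bounded left inverse. The vectors in a decomposition of $\omega$ lie in its support, and hence in this range. Applying the left inverse turns them into a decomposition of $\rho_s$.

For a classical seed, we decompose $\rho_s$ into coherent states, for which $\det g=0$. This gives

$$C\le\frac{2\det Z}{n}\,\mathbb E\sqrt{1+|\beta|^2}.\tag{S1}$$

In the state $|\beta\rangle$, $\hat N_s$ is a Poisson variable $X$ with mean $x=|\beta|^2$. The Poisson Poincaré inequality states that ${\rm Var}\,f(X)\le x\,\mathbb E[f(X+1)-f(X)]^2$ [17]. Therefore,

$$1+x-\big(\mathbb E\sqrt{1+X}\big)^2={\rm Var}\sqrt{1+X}\le\mathbb E\frac{x}{4(X+1)}=\frac{1-e^{-x}}4\le\frac{1+x}{12}.$$

The last step holds because $x-2+3e^{-x}$ has the minimum $\ln3-1>0$. Thus $\sqrt{1+x}\le\sqrt{12/11}\;\mathbb E\sqrt{1+X}$, and Eq. (S1) gives Eq. (13).

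For a laser with $m\to\infty$, Eq. (7) gives $\langle\hat N_s\rangle/m\to c_1^2(1+T^2s_2^2)$, with a variance of order $m$. Equations (12) and (S1) then have the same limiting ratio to $M$, namely $C^2/M^2\to(1+T^2s_2^2)/c_2^2=1-R^2t_2^2$.

*S3. The filtered integral.* Let $S_k$ be the projector onto the symmetric subspace of $k$ qubits. We use

$$\int\Pi_u^{\otimes k}du=\frac{S_k}{k+1},\qquad S_{N+1}=\frac{1}{N+1}\Big[1+\sum_{k=1}^N(k,N+1)\Big]S_N,$$

where $(k,N+1)$ exchanges two qubits. Since $\rho_N=S_N\rho_NS_N$, the cases $k=N-1$, $N$, and $N+1$ give, respectively,

$$\int G_u\,du=\sigma,\qquad \int G_u\Pi_u\,du=\int\Pi_uG_u\,du=\frac{N\sigma}{N+1},\qquad \int\Pi_uG_u\Pi_u\,du=\frac{N(1+N\sigma)}{(N+1)(N+2)}.$$

We write $F_u=\sqrt\lambda\,[1-(1-1/\lambda)\Pi_u]$ and $1+N\sigma=(N+2)\sigma+(1-2\sigma)$. Then

$$\int F_uG_uF_u\,du=\tau\sigma+\frac\delta2(1-2\sigma).$$

Its eigenvalues are $[\tau\pm(\tau-\delta)\mu]/2$, which proves Eq. (18).

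To verify the identity used in Eq. (21), put $z=N/\lambda-\lambda$. Then $\tau^2=(z^2+4N)/(N+1)^2$, and

$$\ell^2+\frac{(1-\ell)^2}\kappa=\frac{[4N+(N-1)z]^2+4N(N-1-z)^2}{(N+1)^4}=\frac{z^2+4N}{(N+1)^2}.$$

*S4. Concavity.* Write $\Phi=(f+h)^{-1/2}$, with $f(\mu)=1/(1-\mu^2)$ and $h(x)=(1-x)^2/4x$, on $0\le\mu<1$ and $0<x\le1$. Both $f''$ and $h''$ are positive. By the Cauchy–Schwarz inequality, the Hessian of $\Phi$ is negative semidefinite if

$$\frac32\Big(\frac{f'^2}{f''}+\frac{h'^2}{h''}\Big)\le f+h.$$

Direct differentiation gives

$$f-\frac{3f'^2}{2f''}=\frac1{(1-\mu^2)(1+3\mu^2)}\ge\frac34,\qquad \frac{3h'^2}{2h''}-h=\frac{(1-x)^2}{16x}\big[3(1+x)^2-4\big]\le\frac12.$$

The second estimate uses $3(1+x)^2-4\le8x$. The condition is therefore satisfied, and concavity extends to $\mu=1$ by continuity.

*S5. The N-pair component.* Without a seed, $\hat N_s=\hat N_i$, and the relation $\hat a_j|\Psi\rangle=\hat B_j^\dagger|\Psi\rangle$ fixes the output as $|\Psi\rangle\propto\exp(\sum_{jk}Z_{jk}\hat a_j^\dagger\hat b_k^\dagger)|0\rangle$. In the singular modes of $Z$, its $N$-pair component is

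$$|\Psi_N\rangle\propto\sum_{k=0}^Nq^{k/2}|N-k,k\rangle_i|N-k,k\rangle_s,$$

where $q\in(0,1]$ is the ratio of the squared singular values. Varying $r_1$, $r_2$, and $T$ makes $ZZ^\dagger$ proportional to any positive definite matrix with nonnegative entries. The matrix $\sigma$ has the same eigenvectors, and $\mu$ varies continuously from 0 to 1 as $q$ falls from 1 to 0. Thus every $(V,P)$ with $M>0$ occurs.

The idler and signal coherence matrices of $|\Psi_N\rangle$ both have eigenvalues $\nu_\pm^{(N)}$. These are the means of $k\in\{0,\dots,N\}$ under the weights $q^{\mp k}$. They sum to $N$, and each increases with $N$. Hence

$$H_N=\frac{\nu_+^{(N)}\nu_-^{(N)}}{N}=\Big(\frac1{\nu_+^{(N)}}+\frac1{\nu_-^{(N)}}\Big)^{-1}$$

also increases with $N$, and $M^2=4H_N/N$.

Because $\hat a_j|\Psi_N\rangle\propto\hat B_j^\dagger|\Psi_{N-1}\rangle$ with a constant independent of $j$, Eq. (10) holds with $\rho_s$ replaced by its $(N-1)$-photon block. This block is a mixture of states that saturate Eq. (11), so $C\propto\sqrt N$. With the same prefactor, $M\propto\sqrt{\det(1+g)}=\sqrt{N+(N-1)H_{N-1}}$, where $g$ is the coherence matrix of the normalized block. For $N\ge2$, it follows that

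$$\frac1{C^2}-\frac1{M^2}=\frac{(N-1)H_{N-1}}{NM^2}=\frac{N-1}4\,\frac{H_{N-1}}{H_N}\le\frac{N-1}4.$$

At $q=1$, $H_N=N/4$, and the difference equals $\kappa$. For $N=1$, the state is pure and $C=M$. Together with Eq. (1), this proves Eq. (23).

Since $1/M^2\ge1$, the ratio of $C^2$ to its bound is at least $(1+\kappa)/[1+(N-1)/4]=(N+1)^2/[N(N+3)]$. This is at least $8/9$ because $9(N+1)^2-8N(N+3)=(N-3)^2$.

*S6. Distinguishability.* A heterodyne outcome $\beta$ satisfies $\langle\beta|\hat B_j^\dagger=z_j\langle\beta|$, with $z=Z\beta^*$. Since $\hat a_j\rho=\hat B_j^\dagger\rho$, it leaves the idlers in the coherent state $|z_1,z_2\rangle$. Guessing the brighter arm gives

$$K\ge K_h=\frac1n\,\mathbb E\big||z_1|^2-|z_2|^2\big|.$$

Conversely, let $\hat n_j=\hat a_j^\dagger\hat a_j$. Taking the supremum over signal observables with $\|O\|\le1$ gives

$$nK=\sup_O\langle(\hat n_1-\hat n_2)\otimes O\rangle\le\langle|\hat n_1-\hat n_2|\rangle.$$

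Given $z$, the two photon numbers are independent Poisson variables. The deviation of their difference from $|z_1|^2-|z_2|^2$ thus has mean square $\mathbb E(|z_1|^2+|z_2|^2)=n$. The triangle and Cauchy–Schwarz inequalities then give Eq. (24).

For vacuum or thermal seeds, $z$ is a circular Gaussian vector with covariance $n\sigma$. Hence $|z_1|^2-|z_2|^2$ is distributed as $\epsilon_+X_+-\epsilon_-X_-$. Here, $X_\pm$ are independent exponential variables of unit mean, and $\epsilon_+$ and $-\epsilon_-$ are the eigenvalues of $n\sigma^{1/2}{\rm diag}(1,-1)\,\sigma^{1/2}$. The trace and determinant of this matrix give

$$|\epsilon_+-\epsilon_-|=nP,\qquad \epsilon_+\epsilon_-=n^2M^2/4,\qquad \epsilon_++\epsilon_-=n\sqrt{1-V^2}.$$

The mean of $\min(\epsilon_+X_+,\epsilon_-X_-)$ is $\epsilon_+\epsilon_-/(\epsilon_++\epsilon_-)$. Therefore,

$$nK_h=\epsilon_++\epsilon_--\frac{2\epsilon_+\epsilon_-}{\epsilon_++\epsilon_-},$$

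which is Eq. (25).

**Data availability**

This work is analytical, and no experimental or simulated data were generated.
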